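\documentclass[pre,onecolumn,11pt,aps,amsmath,amsfonts,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scZ}{\mathcal{Z}}
\newcommand{\scM}{\mathcal{M}}
\newcommand{\scC}{\mathcal{C}}
\newcommand{\cv}{\boldsymbol{c}}
\newcommand{\bv}{\boldsymbol{b}}
\newcommand{\ev}{\boldsymbol{e}}
\newcommand{\refeq}[1]{Eq.~(\ref{#1})}
\newcommand{\refsec}[1]{Section~\ref{#1}}

\begin{document}

\title{Exact low-temperature theory for a magnetization plateau in spin ice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorously the low-temperature phase diagram of the model of spin ice in a \([100]\) field that Powell treated by mean-field theory. The Melko--den Hertog--Gingras phase is an exact magnetization plateau, and we locate its edge with asymptotically matching bounds. Between this edge and saturation, the magnetization converges to the equation of state of square-lattice bosons with nearest-neighbor exclusion. It differs from the mean-field result at order one throughout this window, which is wider than predicted by a factor of at least \(1+1/\pi\). The plateau ends while the string joining two monopoles still has positive tension, so its side is not a Kasteleyn transition of single strings.
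\end{abstract}

\maketitle

\section{Introduction}

The ice rule makes the spins of a pyrochlore spin ice into a conserved flux, whose sources are magnetic monopoles \cite{Henley2010,Castelnovo2012}. As long as the rule holds, the magnetization can change only through strings of reversed spins that cross the whole sample. An ordered phase in which strings have a tension therefore both confines monopoles and resists an applied field. The simplest example is the saturated state in a \([100]\) field, which ends at a Kasteleyn transition when the tension of one string reaches zero \cite{Jaubert2008,PowellChalker2008}.

Powell \cite{Powell2017} extended this picture to unsaturated order. He introduced an interaction that selects the Melko--den Hertog--Gingras (MDG) state \cite{Melko2001}, and treated it with a product ansatz for the transfer matrix. The result is a lobe of zero magnetization, analogous to a Mott lobe \cite{Fisher1989}, separated from saturation by a Coulomb phase. General arguments in Ref.~\cite{Powell2017} assign the sides of the lobe to the Kasteleyn universality class. The ansatz has no small parameter, however, and to our knowledge neither its lobe boundary nor its magnetization curve has been tested by a controlled calculation.

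In this work, we determine both at low temperature without approximation. The transfer matrix reduces there to that of bosons on the square lattice that may not occupy adjacent sites. A product state cannot gain kinetic energy under this constraint, and so mean-field theory misses a term of leading order. That term binds strings to one another, and it ends the plateau before a single string becomes favorable.

The boson model is not new. It was studied by Henley and Zhang \cite{HenleyZhang2001,ZhangHenley2003}, whose solution for a single domain wall we use below. Numerical work on related models shows that the checkerboard solid melts discontinuously \cite{Kohno1997,Batrouni2000}, and Sengupta et al.\ \cite{Sengupta2005} explained this through the kinetic energy of domain walls. On the rigorous side, contour methods establish order and incompressibility for lattice bosons with weak hopping \cite{Borgs1996,Fernandez2006}, and we borrow from them the idea of suppressing contours that wind around the system. Our contribution is to prove the reduction of spin ice to the boson model uniformly in the volume, and to control the plateau up to an edge that is set by arbitrarily large groups of strings.

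\refsec{SecModel} defines the model and states the results. The required properties of the bosons are derived in \refsec{SecBinding} and carried over to spin ice in \refsec{SecTransfer}. We compare with mean-field theory in \refsec{SecDiscussion} and conclude in \refsec{SecConclusions}.

\section{Model and basic properties}
\label{SecModel}

\subsection{Screw chains}

Following Ref.~\cite{Powell2017}, we impose the ice rule exactly and divide the spins into screw chains parallel to the field. The chains are labeled by sites \(\cv\) of a square lattice, with sublattices A (\(c_1+c_2\) even) and B. In layer \(z\), each A chain \(\cv\) shares a tetrahedron with the chain \(\cv+\ev_z\), where \(\ev_z=(\cos\frac{\pi z}{2},\sin\frac{\pi z}{2})\). Every bond of the square lattice thus carries one tetrahedron in each \emph{period} of four layers. The tetrahedra are the vertices of a diamond lattice, and the spins are its edges.

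We regard a spin that opposes the field as a particle, so that the ice rule conserves particles from one layer to the next. For field \(h\), ordering interaction \(u>0\), and temperature \(T\), let
\begin{equation}
H=\frac{2h}{\sqrt3\,T},\qquad \eps=\ee^{-2u/T}.
\end{equation}
The transfer operator of Ref.~\cite{Powell2017} gives weight \(\ee^{H}\) to an \emph{empty} tetrahedron and \(\ee^{-H}\) to a \emph{double} one, through which two particles pass. A single particle has weight \(1/\eps\) if it stays on its chain and \(1\) if it \emph{hops}. In the two MDG states, one sublattice is full and all particles stay. Empty, double, and hopping tetrahedra will be called \emph{defects}.

Take \(L\times L\) chains and \(L\) layers, with periodic boundaries and \(L\) a multiple of four. The number \(k\) of empty minus double tetrahedra is the same in every layer, and we call it the flux. After multiplying all weights by \(\eps\), the partition function is
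\begin{equation}
\label{EqZ}
\scZ=\sum\eps^{N_{\rm d}}\,\ee^{HkL},
\end{equation}
where \(N_{\rm d}\) counts defects. The function \(f_L=4L^{-3}\ln\scZ\) is even and convex in \(H\), and the reduced magnetization is \(m=M_z/M_{\rm sat}=2\langle k\rangle/L^2=\frac12\partial_Hf_L\). We parametrize the field by
\begin{equation}
\label{EqMu}
H=-\ln\eps-\tfrac14\mu\eps ,
\end{equation}
so that an empty tetrahedron has weight \(\ee^{-\mu\eps/4}\), a hop \(\eps\), and a double \(\eps^2\ee^{\mu\eps/4}\).

The mean-field functional of Ref.~\cite{Powell2017} gives saturation for \(\ee^{H}>1+1/\eps\) and MDG order for \(2\cosh H<1/\eps\) \cite{FootnoteMisprint}. In between, it gives \(m=\sinh H/(1+1/\eps-\cosh H)\). As \(\eps\to0\), the intermediate window becomes \(-4<\mu<0\), and
\begin{equation}
\label{EqMF}
m^{\rm mf}\to\begin{cases}1&\text{for }\mu<0,\\0&\text{for }\mu>0.\end{cases}
\end{equation}

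\subsection{Plateau and string tension}

The edge of the plateau, \(H_{\rm c}=2h_{\rm c}/(\sqrt3\,T)\), is the supremum of the fields \(H\ge0\) at which \(m\to0\) as \(L\to\infty\).

To measure confinement in the MDG phase, fix the spins outside a large box in an MDG state. Insert \(k\) monopoles in layer \(0\), each absorbing one particle, and \(k\) in layer \(n\), each emitting one. Let \(G_k\) be the ratio of the partition functions with and without them, so that \(G_1\) is the usual monopole distribution function. The tension of \(k\) strings, in units of \(T\) per layer, is
\begin{equation}
\sigma_k(H)=\liminf_{n\to\infty}\Big(-\frac1n\ln\sup G_k\Big),
\end{equation}
where the supremum is over boxes and transverse positions of the monopoles. A Kasteleyn transition of single strings occurs where \(\sigma_1\) vanishes.

\subsection{Hard-square bosons}

A \emph{hard-square state} is an occupation of the square lattice with no two adjacent particles. Consider such states on the block \(\{0,\dots,\ell\}^2\), with \(\ell\ge2\), and call its outermost sites the \emph{ring}. Let \(K\) be the symmetric matrix with entry \(1\) between states that differ by one hop along a bond not touching the ring, and \(0\) otherwise. Let \(D\) count the bonds with both ends empty, those along the ring having weight \(\frac12\). Writing \(\lambda_\ell(\mu)\) for the largest eigenvalue of \(K-\frac14\mu D\), define
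\begin{equation}
\label{EqP}
p(\mu)=\sup_\ell\frac{\lambda_\ell(\mu)}{\ell^2},\qquad \mu_*=\min\{\mu:p(\mu)=0\}.
\end{equation}
The function \(p\) is convex and nonincreasing, and \(\lambda_\ell\ge0\) because the checkerboard has \(D=0\). Each missing particle, or hole, leaves four empty bonds, so \(\mu_*\) is the greatest possible kinetic energy gain per hole.

We also need states of the infinite lattice that differ from the A checkerboard at finitely many sites and have \(k\) fewer particles. They have \(D=4k\), and we denote by \(E_k\) the largest eigenvalue of \(K\) among them.

\subsection{Results}
\label{SecResults}

We prove the following three statements, with \(L\to\infty\) taken before \(\eps\to0\). In (i), either the upper or the lower limit in \(L\) may be used.

(i) \emph{Equation of state.} At fixed \(\mu\), we have \(f_L/\eps\to p(\mu)\), and hence
\begin{equation}
\label{EqEOS}
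m\to-2p'(\mu)
\end{equation}
wherever \(p\) is differentiable. The limit is \(1\) for \(\mu<-4\), is \(0\) for \(\mu>\mu_*\), and lies strictly between these values for \(-4<\mu<\mu_*\).

(ii) \emph{Plateau.} Fix \(\mu>\mu_*\). For all small enough \(\eps\) and all \(|H|\le-\ln\eps-\frac14\mu\eps\), there is long-range MDG order, and the probability that \(M_z\) is exactly zero tends to one as \(L\to\infty\). This range is asymptotically sharp:
\begin{equation}
\label{EqEdge}
h_{\rm c}=\sqrt3\,u-\frac{\sqrt3}{8}\,[\mu_*+o(1)]\,T\ee^{-2u/T},
\qquad \frac4\pi\le\mu_*\le\frac83 .
\end{equation}

(iii) \emph{Confinement at the edge.} For every fixed \(k\ge1\),
\begin{equation}
\label{EqTension}
\sigma_k(H_{\rm c})\ge\tfrac14\,[k\mu_*-E_k-o(1)]\,\eps,\qquad\text{with}\quad E_k<k\mu_* .
\end{equation}
In particular, \(\sigma_1(H_{\rm c})\ge[1/\pi-o(1)]\,\eps\).

\section{Binding of holes}
\label{SecBinding}

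\subsection{Bounds on the threshold}
\label{SecBounds}

An allowed hop ends at an empty site with exactly one occupied neighbor. This site determines the hop and touches three empty bonds, none of them along the ring. Since a bond has two ends, a state allows at most \(\frac23D\) hops. A symmetric nonnegative matrix is bounded by the diagonal matrix of its row sums, so \(K\le\frac23D\) and \(\mu_*\le\frac83\).

The lower bound comes from the domain wall of Refs.~\cite{HenleyZhang2001,ZhangHenley2003}. Let \(\ell\) be a large multiple of four. In row \(c_2=y\), fill the A sites with \(c_1\le\xi_y\) and the B sites with \(c_1\ge\xi_y+3\), where \(\xi_0=\ell/2\) and \(\xi_{y+1}-\xi_y=\pm1\). These are hard-square states with one empty bond in each row and one between successive rows, so \(D=2\ell\). Let the first \(s=\ell-10\) steps be arbitrary with zero sum, and fix the others to alternate.

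Moving the particle at \(\xi_y\) to \(\xi_y+1\) lowers \(\xi_y\) by two, which exchanges two opposite steps. On these states \(K\) therefore contains an open XX chain of \(s\) sites at half filling, with largest eigenvalue \(\sum_{j=1}^{s/2}2\cos\frac{\pi j}{s+1}=2\ell/\pi+O(1)\). It follows that \(\lambda_\ell\ge(2/\pi-\mu/2)\ell-O(1)\), and so \(\mu_*\ge4/\pi\).

At the other end of the window, a block with \(N\) interior particles has \(K\le4N\) and \(D\le2\ell^2-4N\). The empty block is thus optimal for \(\mu\le-4\), giving \(p=-\mu/2\). A single particle gives \(\lambda_\ell\ge-\mu\ell^2/2+\mu+4\cos(\pi/\ell)\), so \(p>-\mu/2\) for \(\mu>-4\). Convexity now yields the values of \(-2p'\) stated in (i).

\subsection{Finite droplets}
\label{SecDroplets}

The A sites form a rotated square lattice whose plaquettes are the B sites, and an occupied plaquette requires four vacant corners. Suppose that a state with \(k\) holes has \(N_{\rm B}\ge1\) occupied plaquettes, lying in \(r\) rows. Their lower corners number at least \(N_{\rm B}+r\), and the top row has at least two further corners. Hence \(r\le k-2\). The same holds for columns, so \(N_{\rm B}\le(k-2)^2\).

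A hop changes the number of vacant corners of one plaquette between three and four. It therefore preserves the set of rows, and the set of columns, that contain a vacancy. Consequently, each class of states connected by hops has at most some finite number \(d_k\) of members, and \(E_k\) is attained on one class.

No hop is possible with one or two holes. With three, the only mobile class is a particle moving between a plaquette and its four corners. Thus
\begin{equation}
\label{EqSmallE}
E_1=E_2=0,\qquad E_3=2 .
\end{equation}
Placing two classes far apart shows that \(E_j+E_k\le E_{j+k}\). Placing one inside a large block shows that \(E_k\le k\mu_*\).

The last inequality is strict. This is clear if \(E_k=0\). Otherwise, take an optimal class, and let \(X\) be the set of B sites occupied in at least one of its states. A vacancy with no neighbor in \(X\) never moves, and filling it gives \(E_k\le E_{k-1}<k\mu_*\). We may therefore assume that every vacancy has a neighbor in \(X\).

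Choose \(\bv\in X\) to maximize \(b_1+b_2\), and then \(b_1\). Reflect the class in the diagonal \(c_1+c_2=b_1+b_2+2\). The vacancies of the class and of its image lie on opposite sides of this line, so the two copies can move independently, with eigenvalue \(2E_k\).

Start from a state in which \(\bv\) and its image are both occupied. By the choice of \(\bv\), its particle can hop to \(\bv+(1,0)\). It can then hop to \(\bv+(1,1)\), whose other three neighbors are vacant. This site is on the mirror line, so the hop leads out of the product of the two classes. The Perron--Frobenius theorem gives \(2E_k<E_{2k}\le2k\mu_*\), as claimed in \refeq{EqTension}.

\section{Transfer-matrix theory at low temperature}
\label{SecTransfer}

Perturbation theory cannot be applied to the whole transfer matrix, because \(\eps L^2\) is large. We apply it to blocks of fixed size, and arrange that the error is proportional only to the volume in which defects are allowed. Below, \(C\) and \(c\) are positive constants that may depend on \(\mu\). They do not depend on \(\eps\), \(L\), or the sizes of blocks and cells unless a subscript says so.

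\subsection{Transfer matrix of a block}

It is useful to allow more general weights: \(t\eps\) for a hop, \(\ee^{-\nu\eps/4}\) for an empty tetrahedron, and at most \(2\eps^2\) for a double, with \(1\le t\le2\) and \(\nu\) bounded. Let \(\scM\) be the transfer matrix of a block over one period. Hops touching the ring are forbidden, and each tetrahedron on a ring bond is given the square root of its weight.

Two adjacent particles must, within one period, either hop or meet in a double. All entries of \(\scM\) involving a state that violates the hard-square condition are therefore \(O(\eps)\). Between hard-square states, a history with no hop has weight \(\ee^{-\nu\eps D/4}\). Each nonzero entry of \(K\) arises from exactly one history with one hop, because each bond occurs once per period. Separating hard-square states from the rest,
\begin{equation}
\label{EqBlock}
\scM=\begin{pmatrix}1+\eps\,(tK-\frac14\nu D)+O(\eps^2)&O(\eps)\\O(\eps)&O(\eps)\end{pmatrix},
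\end{equation}
with errors that depend on \(\ell\). Although \(\scM\) is not symmetric, perturbation theory for \(\scM^{\rm T}\scM\) gives
\begin{equation}
\label{EqNorm}
\ln\lVert\scM\rVert\le\eps t\lambda_\ell(\nu/t)+C_\ell\eps^2 .
\end{equation}

For a lower bound, take the physical weights \(t=1\), \(\nu=\mu\). The hard-square part of \(\scM\) is entrywise at least \(\ee^{-\mu\eps D/4}+\eps(1-C_\ell\eps)K\), which is symmetric and positive definite for small \(\eps\). The ring occupations are conserved. For a suitable choice of them, therefore,
\begin{equation}
\label{EqTrace}
\ln\operatorname{Tr}\scM^q\ge q\,[\eps\lambda_\ell(\mu)-C_\ell\eps^2]\qquad\text{for all }q\ge1 .
\end{equation}

\subsection{Decomposition into blocks}

Let \(\Lambda\) be any set of tetrahedra. Let \(\scZ_\Lambda\) be the total weight of the configurations that have no defect outside \(\Lambda\) and have prescribed spins on one plane between periods. We show that, for \(L\ge\ell^2\) and \(\eps\) small enough depending on \(\ell\),
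\begin{equation}
\label{EqRegion}
\ln\scZ_\Lambda\le\frac{L^3}{4\ell^2}\,\eps t\lambda_\ell(\nu/t)+\Big(\frac{C\eps}{\ell}+C_\ell\eps^2\Big)|\Lambda| .
\end{equation}

Cover the transverse torus with \(\lfloor L/\ell\rfloor^2\) blocks that share their rings, leaving strips of width less than \(\ell\). The chains not interior to any block form the \emph{grid}. Averaging over translations, we can place the grid so that at most \(C|\Lambda|/\ell\) tetrahedra of \(\Lambda\) touch it.

Now fix the subset \(J\) of these tetrahedra at which hops occur. Together with the prescribed plane, \(J\) determines the entire history of the grid, and so the blocks decouple. We extract a factor \(t\eps\) for each element of \(J\). The other weights in the leftover strips contribute at most \(\exp(C\eps|\Lambda|/\ell)\).

Each block contributes a matrix element of a product over periods, which we bound by a product of norms. There are three cases. If a hop in \(J\) touches the block during the period, the matrix is a partial permutation up to \(O(\eps)\), and has norm at most \(2\). Otherwise, if the block contains no tetrahedron of \(\Lambda\) in that period, the matrix is a projector. In the remaining case, which occurs at most \(2|\Lambda|\) times, it is entrywise bounded by \(\scM\), and \refeq{EqNorm} applies.

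A hop touches at most four blocks, so the sum over \(J\) contributes at most \((1+2^4t\eps)^{C|\Lambda|/\ell}\). There are at most \(L^3/(4\ell^2)\) pairs of a block and a period, and \(\lambda_\ell\ge0\). Collecting the factors gives \refeq{EqRegion}.

\subsection{Equation of state}

For an upper bound on \(\scZ\), let \(\Lambda\) be the whole system and sum over the \(2^{L^2}\) states of the plane. For a lower bound, freeze the grid. Give one block the ring of \refeq{EqTrace}, repeat it by reflections to fill a square of \((\lfloor L/\ell\rfloor-1)^2\) blocks, and leave the remaining chains empty. These chains change \(\ln\scZ\) by \(O(\ell L^2)\). Since \(K\) and \(D\) are invariant under reflection, \refeq{EqTrace} holds for every block. We obtain
\begin{equation}
\frac{\lambda_\ell}{\ell^2}-C_\ell\eps\le\liminf_{L\to\infty}\frac{f_L}{\eps}
\le\limsup_{L\to\infty}\frac{f_L}{\eps}\le\frac{\lambda_\ell}{\ell^2}+\frac C\ell+C_\ell\eps .
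\end{equation}
The two bounds may be used with different values of \(\ell\). Letting \(\eps\to0\) shows that \(f_L/\eps\to p(\mu)\), and also that
\begin{equation}
\label{EqRate}
0\le p(\mu)-\lambda_\ell(\mu)/\ell^2\le C/\ell .
\end{equation}
Because \(f_L/\eps\) is convex in \(\mu\), with derivative \(-m/2\), \refeq{EqEOS} follows. This completes the proof of (i).

\subsection{Walls}

Statement (i) shows only that \(m\) is small for \(\mu>\mu_*\). To show that it vanishes, we describe configurations by contours.

Let \(\tau_i=1\) if spin \(i\) agrees with a chosen MDG state, and \(\tau_i=-1\) otherwise. A tetrahedron is a defect precisely when \(\tau\) is not constant on it. Link two defects if their graph distance on the diamond lattice is at most four, and call the connected components \emph{walls}.

On the infinite lattice, each wall \(\gamma\) defines a configuration \(\tau^\gamma\), up to an overall sign. For two spins on one tetrahedron, we require \(\tau^\gamma_i\tau^\gamma_j=\tau_i\tau_j\) if the tetrahedron is in \(\gamma\), and \(\tau^\gamma_i\tau^\gamma_j=1\) otherwise. These conditions are consistent because hexagons generate the cycles of the diamond lattice, and all defects on a hexagon belong to one wall.

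A shortest path between two linked defects meets no other wall. The sign can therefore be chosen so that \(\tau^\gamma=\tau\) throughout \(\gamma\). In particular, the flux of each wall is separately conserved. Multiplying \(\tau\) by \(\pm\tau^\gamma\) erases \(\gamma\), and either preserves or reverses each of the other walls as a whole.

On the torus, call a wall \emph{small} if its diameter is at most \(L/10\), and \emph{large} otherwise. A small wall can be erased by reversing spins within a bounded distance of its bounding box. This leaves the flux unchanged and removes a factor \(\eps^{|\gamma|}\). The small walls of a configuration also form, by themselves, an allowed configuration of zero flux. Erasing all of them therefore gives
\begin{equation}
\label{EqLarge}
\Pr(\text{there is a large wall})\le\scZ_{\rm large},
\end{equation}
where \(\scZ_{\rm large}\) is the total weight of configurations with at least one large wall and no small ones.

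\subsection{Extent of the plateau}

Fix \(\mu>\mu_*\). By spin-reversal symmetry, \(\scZ_{\rm large}\) increases with \(|H|\), so it suffices to bound it at the field of \refeq{EqMu}. Assign to a configuration the cost
\begin{equation}
\scC=N_{\rm hop}+\eps\,(N_{\rm empty}+N_{\rm double}).
\end{equation}
Multiplying the weights by \(\ee^{\delta\scC}\) gives the general weights above, with \(t=\ee^\delta\) and \(\nu=\mu-4\delta\). We choose \(\delta>0\) so small that \(t\le2\) and \(\nu/t>\mu_*\). The first term of \refeq{EqRegion} then vanishes for every \(\ell\).

Divide the torus into \emph{cells} made of whole periods, with transverse sides between \(R\) and \(2R\) and height between \(R/\eps\) and \(3R/\eps\). Here \(R\) is a large constant. Consider a configuration counted by \(\scZ_{\rm large}\), and let \(\Lambda\) be the union of the \(j\) cells that contain defects. We claim that
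\begin{equation}
\label{EqCost}
\scC\ge cRj .
\end{equation}

To see this, follow a wall from one of these cells until it leaves the surrounding \(3^3\) cells. If it leaves vertically, it has passed at least \(cR/\eps\) defects, each of cost at least \(\eps\). If it leaves sideways, it has passed defects on at least \(cR\) distinct bonds of the square lattice. For each such bond, examine the \(\lceil1/\eps\rceil\) layers beginning at the defect. Either a hop touches the bond in these layers, or the bond remains empty or double and costs at least \(\frac14\). A hop touches only seven bonds. In all cases, then, the surrounding \(5^3\) cells have cost at least \(cR\), and summing over cells gives \refeq{EqCost}.

To apply \refeq{EqRegion}, we must also sum over the spins on one plane. Some period contains at most \(CR^3j/(\eps L)\) tetrahedra of \(\Lambda\). Their states determine all spins in that period, because \(\tau\) is constant on every other tetrahedron. If there are none, there are two possibilities. For large \(L\), the plane thus has at most \(2^j\) states.

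Since \(|\Lambda|\le CR^3j/\eps\), the configurations with a given \(\Lambda\) have total physical weight at most
\begin{equation}
\Big\{2\exp\Big[-c\delta R+CR^3\Big(\frac1\ell+C_\ell\eps\Big)\Big]\Big\}^j .
\end{equation}
Set \(\ell=R^3\). By taking first \(R\) large and then \(\eps\) small, we can make the quantity in braces as small as we wish. Every connected component of \(\Lambda\) contains a large wall, and so has at least \(c\eps L/R\) cells. At most \(C^j\) connected sets of \(j\) cells contain a given cell. Summing over families of components gives
\begin{equation}
\scZ_{\rm large}\le\exp\Big(L^3\sum_{j\ge c\eps L/R}2^{-j}\Big)-1\longrightarrow0
\qquad(L\to\infty).
\end{equation}

By \refeq{EqLarge}, all walls are small with probability tending to one, and then \(M_z=0\) exactly. A given small wall occurs with probability at most \(\eps^{|\gamma|}\), and at most \(C^j\) walls of size \(j\) reverse a given spin. Each spin therefore agrees with the surrounding MDG state with probability \(1-O(\eps)\), which establishes long-range order.

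Now let \(\mu<\mu_*\). By (i), \(\liminf_Lf_L(H)\ge\frac12\eps p(\mu)>0\) for small \(\eps\). On the other hand, \(f_L\) at zero field is no larger than its value at \(\mu=3\), which is \(o(\eps)\) because \(p(3)=0\). Convexity gives \(m\ge[f_L(H)-f_L(0)]/(2H)\), which stays positive as \(L\to\infty\). Together with \refsec{SecBounds}, this proves (ii).

\subsection{String tension}

In this subsection constants may depend on \(k\). Monopoles are included in the walls, but are not counted in \(|\gamma|\), since their weight is a fixed constant.

The boundary condition in \(G_k\) fixes the flux to be \(k\) between the monopole layers and zero elsewhere. The field thus contributes exactly \(\ee^{Hkn}\). Erase all walls without monopoles. The sum over them is at most the denominator of \(G_k\). Each remaining wall has equally many monopoles at its two ends, by conservation of its flux. Hence
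\begin{equation}
\label{EqProduct}
G_k\le C\ee^{Hkn}\max_{k_1+k_2+\dots=k}\ \prod_i g_{k_i},
\end{equation}
where \(g_k\) is the sum of \(\eps^{|\gamma|}\) over single walls with \(k\) monopoles at each end, maximized over their positions. Translation by \(\ev_0\) and two layers exchanges the MDG states, so we may take the wall to be surrounded by the A checkerboard.

Every layer \(0<z<n\) has \(k+N_{\rm hop}+2N_{\rm double}\) defects, with hops and doubles counted in that layer. Define its \emph{excess} as \(N_{\rm hop}+2N_{\rm double}\). In all other layers, every defect except the monopoles counts as excess. A \emph{rest} is a maximal run of four or more layers in \(0<z<n\) with no excess. Throughout a rest, the particles remain in one hard-square state with \(k\) holes. The rests divide the remaining layers into \emph{events}. An event of total excess \(x\) has at most \(4x+3\) layers in \(0<z<n\), and hence at most \(C(x+1)\) defects.

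To count events, extend one to a full configuration by continuing its adjoining rests indefinitely. The original wall is connected, and a link cannot jump over a rest. Every wall of the extension therefore meets a rest or contains a monopole. If it meets a rest and has no monopole, it carries nonzero flux, because its defects in the rest are all empty. It must then meet every layer.

It follows that, for the first and last events, every wall of the extension contains a monopole. For any other event, every wall meets the preceding rest. A rest has period four, so paths through it can be shifted into the four layers nearest the event, which contain \(4k\) defects. The event is thus specified by at most \(C(x+1)\) defects, joined by steps of bounded length to a bounded number of known positions. There are at most \(C^{x+1}\) first or last events of excess \(x\). The same bound holds for an intermediate event, given its starting layer and the preceding state.

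After extracting the factor \(\eps^{k(n-1)}\), an event has weight \(\eps^x\). The first and last events contribute a constant. Intermediate events with \(x\ge2\) contribute at most \(C\eps^2\) for each starting layer.

An intermediate event with \(x=1\) is a single hop between hard-square states, and so corresponds to an entry of \(K\). A given hop can occur in only one layer of each period, and distinct events of this type lie in distinct periods. By \refsec{SecDroplets} and the Cauchy--Schwarz inequality, the column sums of \(K^i\) are at most \(\sqrt{d_k}\,E_k^i\). A stretch that meets \(q\) periods and contains only such events therefore has total weight at most
\begin{equation}
\sum_{i}\binom qi\eps^i\sqrt{d_k}\,E_k^i\le\sqrt{d_k}\,\ee^{E_k\eps q}.
\end{equation}
Summing over the number \(j\) and the starting layers of the larger events, we find
\begin{equation}
g_k\le C\eps^{k(n-1)}\ee^{E_k\eps n/4}\sum_j\binom nj(C\eps^2)^j
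\le C\eps^{k(n-1)}\exp\big[(\tfrac14E_k\eps+C\eps^2)n\big].
\end{equation}
Inserting this in \refeq{EqProduct}, and using the superadditivity of \(E_k\), gives
\begin{equation}
\sigma_k(H)\ge k(-\ln\eps-H)-\tfrac14E_k\eps-C\eps^2 .
\end{equation}
At the field \(H_{\rm c}\) of \refeq{EqEdge}, this is \refeq{EqTension}, and the proof of (iii) is complete.

\section{Discussion}
\label{SecDiscussion}

\subsection{Structure of phase diagram}

Our results confirm two features of the mean-field phase diagram at low temperature. The MDG phase is a plateau with strictly constant magnetization, and it is separated from saturation by a window of partial magnetization.

The description of this window changes, however. Its limiting extent is \(-4<\mu<\mu_*\) rather than \(-4<\mu<0\), which is wider by the factor \(1+\mu_*/4\ge1+1/\pi\). Mean-field theory gives the step function of \refeq{EqMF}, whereas the true magnetization stays away from both \(0\) and \(1\) at each point inside the window. The error therefore remains of order one as \(T\to0\).

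The reason can be read off from the product ansatz. With densities \(\rho_{\rm A}\) and \(\rho_{\rm B}\) on the two sublattices, hopping adds at most \(2\eps\sqrt{\rho_{\rm A}\rho_{\rm B}}\) to the weight of a tetrahedron, while the suppression of doubles removes about \(\rho_{\rm A}\rho_{\rm B}\). The net gain is \(O(\eps^2)\). Correlated states avoid doubles altogether and gain an amount of order \(\eps\).

\subsection{Phase transitions}

According to \refeq{EqSmallE}, one or two strings in the MDG state gain no entropy at order \(\eps\), while three adjacent strings do. Larger groups gain more per string, and \refsec{SecDroplets} shows that no finite group is optimal. The plateau consequently ends while a pair of monopoles is still linearly confined along the field. The single-string mechanism behind the Kasteleyn assignment in Ref.~\cite{Powell2017} does not operate on the low-temperature side of this lobe. Nor can it be replaced by the condensation of bundles whose size remains bounded as \(T\to0\).

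We have not determined the order of the transition. The natural candidates are a jump in the magnetization and the continuous entry of domain walls. Exact diagonalization of the boson model by Zhang and Henley \cite{ZhangHenley2003} favors phase separation, and so a jump. Since \refeq{EqTension} is not uniform in \(k\), it also leaves open bundles whose size diverges as \(T\to0\).

\section{Conclusions}
\label{SecConclusions}

We have replaced the mean-field treatment of the screw-chain model of spin ice by a theory that is asymptotically exact at low temperature. It establishes the MDG plateau, locates its edge, gives the magnetization curve up to saturation, and shows that the string tension is positive at the edge. The answers are expressed through the function \(p(\mu)\). We do not have this function in closed form, but \refeq{EqRate} approximates it by eigenvalues of finite matrices with a controlled error.

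Our methods do not reach the tip of the lobe, and they do not show that monopoles are deconfined inside the window. The reduction to hard squares also relies on the degeneracy of this model at \(h=\sqrt3\,u\). Further-neighbor couplings larger than \(T\ee^{-2u/T}\) would lift it, and may produce additional plateaux such as the one found in simulations of dipolar spin ice \cite{Lin2013}. Their competition with the entropic binding found here is a natural subject for further study.

\end{document}
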